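# Recognizing lollipop graphs – a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed connected graph $H$, an $H$-graph is an intersection graph of connected subgraphs of a subdivision of $H$. If $H$ is a cycle with one pendant edge, the $H$-graphs are called lollipop graphs. Ağaoğlu Çağırıcı et al. proved that lollipop graphs can be recognized in polynomial time. Their proof rests on a long analysis of $PQ$-trees and on an algorithm of Derbisz and Krawczyk for Helly cliques in circular-arc graphs.

We give a short proof that assumes only the recognition algorithms for interval graphs and circular-arc graphs. An exchange lemma replaces the $PQ$-tree analysis, and we prove directly the case of the Helly clique theorem that is needed.

## 1. Introduction

Let $H$ be a connected graph. Following Biró, Hujter and Tuza [2], a graph $G$ is an *$H$-graph* if its vertices can be assigned connected subgraphs of a subdivision of $H$ so that two vertices are adjacent exactly when their subgraphs share a vertex. The complexity of recognizing $H$-graphs depends on $H$:

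- $K_2$-graphs are the interval graphs and $K_3$-graphs are the circular-arc graphs, and both classes are recognizable in linear time [3, 11];
- for every fixed tree $T$, Chaplick, Töpfer, Voborník and Zeman [4] recognize $T$-graphs in polynomial time;
- if $H$ has two distinct cycles, the problem is NP-complete, as shown by Ağaoğlu Çağırıcı, Çağırıcı, Derbisz, Hartmann, Hliněný, Kratochvíl, Krawczyk and Zeman [1].

Among the remaining graphs, the first one that is not a cycle is the *lollipop* $L$, a cycle with one pendant edge. The $L$-graphs are called *lollipop graphs*.

### 1.1. Our results

We give a new proof of the main algorithmic theorem of [1] (Theorem 1.3 in the arXiv version). The other results of [1] are not revisited.

**Theorem 1.1.** *Lollipop graphs can be recognized in polynomial time.*

The proof in [1] first guesses the clique $C$ represented at the branching point of $L$. The main task is then to decide which components of $G-C$ go on the pendant edge. For this, [1] computes a family of auxiliary interval graphs and runs a dynamic program over the $PQ$-tree of each. That program needs a description of the possible orders of components around the cycle, separate analyses of $P$-nodes and $Q$-nodes, and list partitions of posets into chains. We know of no other proof.

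Our proof never describes these orders. We choose the components on the pendant edge one at a time. Lemma 4.2 shows that the earlier choices affect the later ones only through the last chosen component and two cliques, taken from a list of polynomial size. It therefore suffices to keep one partial solution for each such triple, and each step is a single call to a circular-arc recognition algorithm. We make no attempt to optimize the running time.

### 1.2. Tools

We use two results without proof. In polynomial time one can decide whether a graph is an interval graph [3], and whether it is a circular-arc graph [11]; in both cases a model is returned if one exists. No lemma of [1] is assumed.

As in [1], one case leads to the following problem.

> **Helly Clique**
> **Input:** A graph $G$ and a clique $S$ of $G$.
> **Output:** YES if $G$ has a circular-arc model in which the arcs of $S$ have a common point.

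**Theorem 1.2** (Derbisz and Krawczyk [6])**.** *Helly Clique is solvable in polynomial time.*

The proof in [6] uses a data structure that represents all normalized circular-arc models. We include a direct proof, so that no work is left to this citation.

Several ideas are borrowed.

- The reduction in Section 3 is a streamlined form of the one in [1], with the same two cases.
- The order on components and the removal of duplicate components in Section 4 also come from [1]. Chains of components appear earlier in [4].
- Keeping one partial solution for each kind of continuation is the idea of representative families [12].
- Section 5 uses Hsu's normalized models [9], a forcing rule in the style of Gallai [8], and the reversal of part of a chord diagram, known as mutation [5]. Splitting the arcs that overlap a fixed arc into two classes is also the approach of [7, 11].

The paper is organized as follows:

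- Section 2 fixes notation and gives two simple tests;
- Section 3 reduces Theorem 1.1 to centered models and Helly Clique;
- Section 4 recognizes graphs with centered models;
- Section 5 proves Theorem 1.2.

## 2. Preliminaries

### 2.1. Graphs and models

Graphs are finite and simple, and $n$ is the number of vertices of the input graph. We write $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$, and $N[v]=N(v)\cup\{v\}$. A vertex is *complete* to a set if it is adjacent to all its members. Components are treated as vertex sets, and cliques may be empty.

We draw $L$ as a circle $O$ with a segment, the *stick*, attached at a point $P$. An *$L$-model* of $G$ assigns to each vertex $v$ a non-empty closed connected subset $\phi(v)$ of this drawing, so that distinct vertices are adjacent exactly when their sets meet. The graphs with an $L$-model are the lollipop graphs, because the boundary points of the sets define a subdivision of $L$. The stick may be prolonged whenever convenient.

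Intervals and arcs are closed and may be single points. An arc may be the whole circle. In any model, the *clique at* a point consists of the vertices whose sets contain that point. Lengthening the sets of a model slightly creates no new intersections.

### 2.2. Interval graphs

An interval graph has at most $n$ maximal cliques, and they can be read off from a model. An interval model *starts at* a clique $K$ if it lies in $[0,\infty)$ and the clique at $0$ is $K$.

**Observation 2.1.** *One can test in polynomial time whether a graph $G$ has an interval model starting at a given clique $K$.*

*Proof.* Add a vertex $p$ adjacent to $K$ and a vertex $p'$ adjacent only to $p$. We test whether the new graph is an interval graph. A model starting at $K$ extends to it by $p=[-1,0]$ and $p'=[-2,-1]$.

Conversely, take a model of the new graph, with $p'$ to the left of all intervals of $K$, say. Each component of $G-K$ misses $p$. Those to the left of $p$ have no neighbor in $K$, so we move them far to the right. Now extend the intervals of $K$ to the left end of $p$, and take this end as $0$. ∎

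### 2.3. Circular-arc graphs

**Observation 2.2.** *Given cliques $K_1,\dots,K_r$ of $G$, one can test in polynomial time whether $G$ has a circular-arc model with distinct points $q_1,\dots,q_r$ such that the clique at $q_i$ is $K_i$ for every $i$.*

*Proof.* Add pairwise non-adjacent vertices $p_1,\dots,p_r$ with $N(p_i)=K_i$, and test whether the new graph is circular-arc. If the points exist, represent $p_i$ by $q_i$. Conversely, in a model of the new graph, add the arc of $p_i$ to every arc of $K_i$. This creates no new intersections, and any point of the arc of $p_i$ serves as $q_i$. ∎

## 3. Recognizing lollipop graphs

An $L$-model is *$C$-centered* if the clique at $P$ is $C$. Unlike [1], we do not require $C$ to be maximal. Section 4 solves the following problem in polynomial time.

> **Centered Lollipop Graph Recognition**
> **Input:** A graph $G$ and a clique $C$ of $G$.
> **Output:** YES if some $L$-model of $G$ is $C$-centered.

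**Lemma 3.1.** *Let $G$ be a graph that is not circular-arc. Then $G$ is a lollipop graph if and only if there are a vertex $u$ and a component $F$ of $G-N[u]$ such that $S=N(F)$ is a clique and one of the following holds:*

1. *$G[F\cup S]$ has a circular-arc model in which the arcs of $S$ have a common point, and $G-F$ has an interval model starting at $S$;*
2. *$G[F]$ is an interval graph, and for some maximal clique $D$ of $G[F]$ the graph $G$ has a $C$-centered model with $C=S\cup\{v\in D: v\text{ is complete to }S\}$.*

*Proof.* If (1) holds, we glue the two models by identifying the common point with $0$. If (2) holds, a model is given.

Conversely, choose an $L$-model $\phi$ of $G$ in which the clique $C$ at $P$ is as large as possible. Some set misses $O$, since otherwise the parts lying in $O$ would form a circular-arc model of $G$. Among the sets that miss $O$, let $\phi(u)$ be nearest to $P$, and put $S=C\cap N(u)$. We have $S\ne C$, since otherwise $\phi(u)$ could be extended to $P$, enlarging $C$.

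The sets of $C\setminus S$ end on the stick before $\phi(u)$, so we may cut them down to their parts in $O$. Now every component of $G-S$ either lies in $O$ or misses $O$. Let $F$ be the component containing the clique $C\setminus S$. Then $F$ lies in $O$ and $N(F)=S\subseteq N(u)$. Hence $F$ is a component of $G-N[u]$.

If the arcs of $F$ cover $O$, all other components of $G-S$ miss $O$. Restricting $\phi$ to the circle and to the stick gives (1).

Otherwise the arcs of $F$ form an interval model of $G[F]$. We may assume that their endpoints are distinct and differ from $P$. Considering only these endpoints, choose a point $q$ as follows:

- if the first endpoint to the right of $P$ is a left end, walk right from $P$ to the first right end;
- otherwise, if the first endpoint to the left of $P$ is a right end, walk left from $P$ to the first left end;
- otherwise, put $q=P$.

In each case $q$ lies in the segment from a left end to an immediately following right end. So $D=\{v\in F:q\in\phi(v)\}$ is a maximal clique of $G[F]$. The segment $Pq$ that we walked is covered by $F$, and every arc of $F$ meeting it belongs to $D$. In particular $C\setminus S\subseteq D$.

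Let $v\in D$ be complete to $S$. Only sets of $D\cup S$ meet $Pq$, so adding $Pq$ to $\phi(v)$ gives a model of $G$. The choice of $\phi$ now implies $v\in C$. This proves (2). ∎

*Proof of Theorem 1.1.* Accept if $G$ is circular-arc. Otherwise, try all $O(n^2)$ pairs $(u,F)$ for which $N(F)$ is a clique. Test condition (1) by Theorem 1.2 and Observation 2.1. Test condition (2) by solving at most $n$ instances of Centered Lollipop Graph Recognition, using Theorem 4.3 below. ∎

## 4. Recognizing centered lollipop graphs

Fix $G$ and $C$, and let $\mathcal I$ be the set of components of $G-C$. In a $C$-centered model these components occupy disjoint intervals that avoid $P$, each on the circle or on the stick. We therefore reject unless every component induces an interval graph.

For $I\in\mathcal I$, let $A(I)$ be the set of vertices of $C$ that are complete to $I$. Thus $A(I)\subseteq N(I)\subseteq C$. For distinct $I,J\in\mathcal I$, write
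$$I\prec J\quad\text{if}\quad N(J)\subseteq A(I).$$

If $I\prec J$ and $J\prec I$, then $A(I)=N(I)=A(J)=N(J)$, and deleting $J$ does not change the answer. Indeed, in a $C$-centered model of $G-J$, we can extend the sets of $N(I)$ over the interval occupied by $I$ and slightly beyond it, and draw $J$ in the margin. After all such deletions, $\prec$ is a strict partial order.

A *stick sequence* is a possibly empty sequence $I_1\prec\dots\prec I_m$ such that each $G[C\cup I_j]$ has an interval model starting at $C$. It is a *solution* if the graph obtained from $G$ by deleting $I_1,\dots,I_m$ has a circular-arc model with a point $P$ whose clique is $C$. Both properties can be tested in polynomial time by Observations 2.1 and 2.2.

**Lemma 4.1.** *The graph $G$ has a $C$-centered model if and only if there is a solution.*

*Proof.* Given a model, list the components on the stick in order of distance from $P$. A set of $C$ that reaches one of them covers all the earlier ones, so the list is a solution.

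Given a solution, draw the remaining graph on the circle. Place the interval models of the graphs $G[C\cup I_j]$ in successive disjoint segments of the stick, at first keeping only the intervals of $I_j$. For $c\in C$, let $j$ be the last index with $c\in N(I_j)$, if there is one. Let $c$ run from $P$ to the $j$-th segment and continue there as in the $j$-th model. This is correct because $c$ is complete to $I_1,\dots,I_{j-1}$. ∎

For $T\in\mathcal I$, put
$$U(T)=\{J\in\mathcal I:T\prec J\},\qquad
\mathcal X(T)=\{A(T)\cap(A(I)\cup A(J)):I,J\in\mathcal I\}.$$

Let $\sigma$ be a stick sequence ending with $T$. It can be continued only with members of $U(T)$. Let $G_\sigma$ be obtained from $G$ by deleting the components in $\sigma$ and those in $U(T)$. For $X,Y\in\mathcal X(T)$, we say that $\sigma$ *accepts* $(X,Y)$ if $G_\sigma$ has a circular-arc model with distinct points $P,x,y$ whose cliques are $C,X,Y$, respectively. Observation 2.2 tests this property.

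The next lemma is the core of the proof. Juxtaposition denotes concatenation of sequences.

**Lemma 4.2** (exchange)**.** *Let $\sigma\rho$ be a solution, where $\sigma$ ends with $T$, and suppose that $\rho$ omits some member of $U(T)$. Then there are $X,Y\in\mathcal X(T)$ such that:*

1. *$\sigma$ accepts $(X,Y)$;*
2. *if $\tau$ is any stick sequence that ends with $T$ and accepts $(X,Y)$, then $\tau\rho$ is a solution.*

*Proof.* Let $\phi$ be a circular-arc model witnessing that $\sigma\rho$ is a solution. It represents $G_\sigma$ together with the components of $U(T)$ not in $\rho$. Cut the circle at $P$, so that these components appear from left to right.

Let $I$ be the leftmost member of $U(T)$, and let $J$ be the component immediately to its left. If there is no such component, put $J=T$. Define
$$X=A(T)\cap(A(I)\cup A(J)).$$
Choose $x$ just to the left of $I$, so close that only arcs of $N(I)\subseteq A(T)$ contain it. Such an arc also contains $P$, so it covers everything on one side of $x$. Hence it belongs to $X$.

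Conversely, every arc of $X$ can be extended to contain $x$ without changing the graph. We extend it over $I$ or $J$, to whichever it is complete, and on to $x$. If no component lies to the left of $I$, we extend it from $P$ instead. After these extensions the clique at $x$ is $X$.

In the same way we obtain a point $y$ just to the right of the rightmost member of $U(T)$, with clique $Y\in\mathcal X(T)$. The extensions made for $y$ do not reach $x$. Deleting the members of $U(T)$ from $\phi$ proves (1).

Let $Q$ be the arc between $x$ and $y$ that avoids $P$. No component contains $x$ or $y$, and an arc of $C$ that meets $Q$ contains $x$ or $y$. So every component $K$ lying in $Q$ satisfies
$$N(K)\subseteq X\cup Y\subseteq A(T),\quad\text{and hence}\quad K\in U(T). \tag{$*$}$$
Thus $\phi$ places the components of $G_\sigma$ outside $Q$, and the members of $U(T)$ not in $\rho$ inside $Q$.

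Now let $\psi$ be a model of $G_\tau$ witnessing that $\tau$ accepts $(X,Y)$. After a homeomorphism of the circle, it uses the same points $P,x,y$. The argument for $(*)$ applies to $\psi$ as well, so all components of $G_\tau$ lie outside $Q$.

We make one adjustment to $\psi$. Suppose that $c\in X\cap Y$ and $Q\not\subseteq\phi(c)$. Then $\phi(c)$ covers everything outside $Q$, so $c$ is complete to every component of $G_\sigma$. Since $c\in A(T)$, it is also complete to every member of $\sigma$. Therefore $c$ is complete to *all* components outside $U(T)$, and we may replace $\psi(c)$ by the whole circle.

Finally, use $\phi$ on $Q$ and $\psi$ outside $Q$. We check that each $c\in C$ receives an arc. The complements of $\phi(c)$ and $\psi(c)$ are open arcs, possibly empty, which avoid $P$ and contain the same points of $\{x,y\}$.

- If they contain $x$ or $y$, the pieces that we keep join at these points into one open arc.
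- If they contain neither, each lies inside $Q$ or outside $Q$. By the adjustment, at most one of the kept pieces is non-empty.

Each component retains its adjacencies from $\phi$ or from $\psi$, and the clique at $P$ is still $C$. We have obtained a model of $G_\tau$ together with the members of $U(T)$ not in $\rho$. As $\tau$ ends with $T$, the sequence $\tau\rho$ is a stick sequence, and so it is a solution. ∎

**Algorithm 1.** Testing whether $G$ has a $C$-centered model.

1. Let $\mathcal R$ contain only the empty sequence.
2. Process all $T\in\mathcal I$ in a linear extension of $\prec$. For every pair $X,Y\in\mathcal X(T)$, look for $\sigma\in\mathcal R$ such that $\sigma T$ is a stick sequence accepting $(X,Y)$. If one exists, add one such $\sigma T$ to $\mathcal R$.
3. For every $\sigma\in\mathcal R$, test whether $\sigma$ is a solution. For every $T$ such that $U(T)$ is a chain, possibly empty, also test the sequence consisting of $\sigma$, then $T$, then all of $U(T)$ in increasing order.
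4. Accept if and only if a solution was found.

**Theorem 4.3.** *Algorithm 1 solves Centered Lollipop Graph Recognition in polynomial time.*

*Proof.* Since $|\mathcal X(T)|\le n^2$, we have $|\mathcal R|\le n^5+1$, and the algorithm performs $O(n^{10})$ tests. If it accepts, $G$ has a $C$-centered model by Lemma 4.1.

Conversely, suppose that a solution exists. Choose a solution $\sigma\rho$ with $\sigma\in\mathcal R$ and with $\rho$ as short as possible. This can be done because $\mathcal R$ contains the empty sequence. If $\rho$ is empty, Step 3 finds the solution. Otherwise write $\rho=T\rho'$. If $\rho'$ contains all of $U(T)$, Step 3 again finds it.

In the remaining case, apply Lemma 4.2 to $\sigma T$ and $\rho'$, obtaining $(X,Y)$. The sequence $\sigma$ is empty or ends with a component preceding $T$, so it was already in $\mathcal R$ when $T$ was processed. Hence Step 2 stored some $\tau$ that ends with $T$ and accepts $(X,Y)$. Then $\tau\rho'$ is a solution, contrary to the choice of $\rho$. ∎

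## 5. Recognizing a Helly clique

It remains to prove Theorem 1.2. We start with any model and repeatedly reverse parts of it.

We may delete the universal vertices of $G$. From each class of vertices with equal closed neighborhoods we keep one vertex, choosing it in $S$ if possible. Neither step changes the answer. We may also assume that $G$ is circular-arc and that $S\neq\emptyset$.

### 5.1. Normalized models

Write $\ell(v)$ and $r(v)$ for the first and last point of the arc of $v$ in clockwise order. A model $\phi$ is *normalized* if all endpoints are distinct and, for all $u\ne v$:

- **(N1)** $\phi(u)\subseteq\phi(v)$ if and only if $N[u]\subseteq N[v]$;
- **(N2)** $\phi(u)\cup\phi(v)=O$ if and only if $uv\in E(G)$ and $N[w]\subseteq N[v]$ for all $w\notin N[u]$.

The last condition is symmetric in $u$ and $v$. The following lemma is due to Hsu [9]. As other parts of that paper are flawed [10], we include a proof.

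**Lemma 5.1.** *Every model of $G$ can be normalized in polynomial time by extending arcs.*

*Proof.* The "only if" parts hold in every model. Replace each $\phi(v)$ by the union of all $\phi(u)$ with $N[u]\subseteq N[v]$. This preserves the graph: if $N[u]\subseteq N[v]$, $N[t]\subseteq N[w]$ and $u\in N[t]$, then $w\in N[u]\subseteq N[v]$. Now (N1) holds.

Suppose that a pair $u,v$ violates (N2). Every non-neighbor of $u$ lies in $\phi(v)$, and vice versa. So we can extend both arcs to the midpoint of the gap they leave, and then restore (N1) as before. Each pair is treated at most once. Finally, lengthen all arcs at both ends by small distinct amounts that increase with the degree. ∎

Two arcs *cross* if each contains exactly one endpoint of the other. Arcs that do not cross are disjoint, are nested, or cover the circle. Thus, in a normalized model, **the number of endpoints of $v$ in the arc of $u$ depends only on $G$**. Conversely, any arcs with distinct endpoints that realize these numbers form a normalized model. From now on, all models are normalized.

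The endpoints of a vertex cut the circle into two open arcs, its *sides*. Models $\phi$ and $\psi$ *agree* on a crossing pair $uv$ if the arc of $u$ contains $\ell(v)$ in both models or in neither. This is symmetric in $u$ and $v$. Reflecting $\psi$ exchanges agreement and disagreement on every crossing pair. We need two facts about chords.

**(F1)** *If $w$ crosses $u$ and $v$, and $u$ does not cross $v$, then $\phi$ and $\psi$ agree on $wu$ if and only if they agree on $wv$.*

Indeed, one endpoint of $w$ lies on the side of $u$ away from $v$, and the other lies on the side of $v$ away from $u$. Whether these sides belong to the arcs of $u$ and $v$ depends only on $G$.

**(F2)** *Let $u$ and $v$ cross $z$, and let $w$ cross $u$ and $v$. If an endpoint of $w$ lies between the endpoints of $u$ and $v$ on one side of $z$, then its other endpoint lies between their endpoints on the other side.*

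Indeed, the chords of $u$ and $v$ must cross, and $w$ joins opposite quadrants.

### 5.2. Blocks

Fix a vertex $a$, and let $V_a$ be the set of vertices crossing $a$. A vertex of $V_a$ is *positive* in a model if its arc contains $\ell(a)$, and *negative* otherwise.

A *block* of $\phi$ is a set $B\subseteq V(G)\setminus\{a\}$ that meets $V_a$ and satisfies:

- on each side of $a$, the endpoints of $B$ are consecutive among all endpoints;
- every vertex outside $B$ crosses every vertex of $B\cap V_a$.

A block is determined by its extreme endpoints on the two sides, so all blocks can be listed in polynomial time. If $V_a\ne\emptyset$, then $V(G)\setminus\{a\}$ is a block.

Let $W_1,W_2$ be the shortest arcs within the two sides of $a$ that contain the endpoints of $B$. To *reverse* $B$, take an orientation-reversing homeomorphism of $O$ that swaps the endpoints of $a$ and maps each $W_i$ onto itself. Apply it to the arcs of $B$ only.

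The result is again a normalized model. To see this, it suffices to check the endpoint counts for $u\in B$ and $w\notin B$. If $u\in V_a$, then $w$ contains exactly one of $W_1,W_2$, so it still crosses $u$. Otherwise both endpoints of $u$ stay in the same $W_i$, which contains no endpoint of $w$, and the arc of $u$ does not change outside $W_i$. Reversal switches exactly the signs of the vertices in $B\cap V_a$.

**Claim 5.2.** *If blocks $B,B'$ share a vertex of $V_a$, then $B\cap B'$ is a block. If they share any vertex, then $B\cup B'$ is a block.*

*Proof.* Only the consecutiveness of the union needs an argument. It holds on a side that contains an endpoint of a shared vertex. If it failed on the other side, some $w\notin B\cup B'$ would have an endpoint there between those of some $v\in B\cap V_a$ and $v'\in B'\cap V_a$. Since $w$ crosses $v$ and $v'$, (F2) contradicts consecutiveness on the first side. ∎

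**Lemma 5.3.** *Let $y,z\in V_a$. If $\phi$ and $\psi$ agree on exactly one of $ay$ and $az$, then some block of $\phi$ contains exactly one of $y$ and $z$.*

*Proof.* By (F1), $y$ crosses $z$. After reflecting $\psi$ and exchanging the names of $y$ and $z$ if necessary, the models agree on $yz$ and $az$ and disagree on $ay$.

Let $R$ be the set of vertices $u$ that cross $z$ and for which the models agree on $uz$. Order both sides of $z$ from $\ell(z)$ to $r(z)$. The arc of $u\in R$ covers either the initial parts or the final parts of the two sides, and the choice is the same in both models. Also, $\ell(u)$ lies on the same side in both models. Consequently:

- **(i)** On either side, $u,u'\in R$ occur in different orders in the two models exactly when they cross and the models disagree on $uu'$. Call such a pair *inverted*.
- **(ii)** If $w$ does not cross $z$, its endpoints lie on the same side in both models. The endpoint of any $u\in R$ on that side has the same position in both models: before, between or after the endpoints of $w$.

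Let $M$ be the component containing $a$ in the graph of inverted pairs on $R$. Then $y\in M$. Let $A_1,A_2$ be the shortest arcs within the two sides of $z$ that contain the endpoints of $M$ in $\phi$. We claim that every vertex $w$ with an endpoint in one of these arcs has its other endpoint in the other.

This is clear if $w\in M$. Otherwise, since $M$ is connected, the given endpoint lies between the endpoints of an inverted pair $u,u'\in M$. There are three cases.

- If $w\in R$, then $w$ is inverted with neither $u$ nor $u'$. So $u,u'$ keep their order, a contradiction.
- If $w$ does not cross $z$, then $u,u'$ have different positions relative to $w$. By (ii) they keep their order, again a contradiction.
- Otherwise $w$ crosses $z$ and the models disagree on $wz$. By (F1), $w$ crosses both $u$ and $u'$, and (F2) proves the claim.

Let $B$ consist of the vertices with no endpoint in $A_1\cup A_2$. Then $z\in B$ and $a,y\notin B$. The two arcs of $O\setminus(A_1\cup A_2)$ lie on different sides of $a$ and contain exactly the endpoints of $B$. A vertex of $B\cap V_a$ has an endpoint in each of them, so it crosses every vertex outside $B$. Thus $B$ is a block. ∎

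For $v\in V_a$, let $B_v$ be the smallest block of $\phi$ containing $v$, which exists by Claim 5.2. Let $K_v$ consist of the vertices of $B_v\cap V_a$ that lie in no block contained in $B_v\setminus\{v\}$. Note that $v\in K_v$.

**Lemma 5.4.** *For every $v\in V_a$:*

1. *one can compute in polynomial time a model whose signs differ from those of $\phi$ exactly on $K_v$;*
2. *every model $\psi$ either keeps all the signs on $K_v$ or switches all of them.*

*Proof.* The maximal blocks contained in $B_v\setminus\{v\}$ are pairwise disjoint by Claim 5.2. Reverse each of them, and then reverse $B_v$. At each step, the sets still to be reversed remain blocks. This proves (1).

If (2) failed, Lemma 5.3 would give a vertex $w\in K_v$ and a block $B$ containing exactly one of $v,w$. If $v\in B$, then $w\in B_v\subseteq B$, a contradiction. If $w\in B$, then $B\cap B_v$ is a block contained in $B_v\setminus\{v\}$, contrary to $w\in K_v$. ∎

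*Proof of Theorem 1.2.* Compute a normalized model $\phi$. Try every $a\in S$ such that each other arc of $S$ contains an endpoint of $a$. While some $v\in S\cap V_a$ is negative and $K_v$ contains no positive vertex of $S$, switch the signs on $K_v$ by Lemma 5.4(1). The sets $K_v$ are recomputed after each switch. Every switch reduces the number of negative vertices of $S$. Accept if none remains, since all arcs of $S$ then contain $\ell(a)$. Reject if no choice of $a$ succeeds.

Suppose that the answer is YES. By Lemma 5.1, the arcs of $S$ have a common point in some normalized model $\psi$. Moving counterclockwise from that point, we find $a\in S$ such that $\ell(a)$ lies in all these arcs. The algorithm tries this $a$, and all vertices of $S\cap V_a$ are positive in $\psi$.

Whenever $v\in S\cap V_a$ is negative in the current model, Lemma 5.4(2) shows that $\psi$ switches every sign on $K_v$. Hence $K_v$ contains no positive vertex of $S$. The loop therefore continues until the algorithm accepts. ∎
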